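\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cs}{$C^*$-algebra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tensorial absorption of the Jiang--Su algebra]{A short proof of the Kirchberg--R{\o}rdam theorem on tensorial absorption of the Jiang--Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg and R{\o}rdam showed that a non-elementary, unital, separable, simple, stably finite \Cs{} with property (SI) absorbs the Jiang--Su algebra, provided that its II$_1$-factor representations are McDuff and its extremal traces form a compact space of finite dimension. We give a short proof. Local copies of a matrix algebra are glued by a single formula, and the mean ergodic theorem brings the result back into the \Cs. The same proof applies when the space of extremal traces is compact and countable-dimensional. We also prove the corollary for nuclear \Cs s with local weak comparison.
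\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Tensorial absorption of the Jiang--Su algebra $\cZ$, \cite{JS}, is the regularity hypothesis in the classification of simple nuclear \Cs s, and one would like to derive it from conditions that are easier to check. Matui and Sato, \cite{MS}, derived it from strict comparison when there are finitely many extremal traces. Their method has two steps. One first finds approximately central copies of the matrix algebra $M_k$ that are unital up to an error which is small in every trace. A comparison property of central sequences, called (SI), then takes care of the error.

Kirchberg and R{\o}rdam, \cite{KR}, Sato, \cite{Sato}, and Toms, White and Winter, \cite{TWW}, independently carried out the first step when the extreme boundary $\partial T(A)$ of the trace simplex is compact and of finite dimension $m$. The version in \cite[Theorem 7.8]{KR} does not require nuclearity: it assumes instead property (SI) and that the II$_1$-factor representations of $A$ are McDuff. This is the theorem that we reprove, as Theorem~\ref{thm:main}. Its consequence for nuclear \Cs s, \cite[Corollary 7.9]{KR}, is our Corollary~\ref{cor:nuclear}.

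The three original proofs represent functions on $\partial T(A)$ by approximately central elements of $A$, use these to build $m+1$ order zero maps, and finally merge the maps into one. In \cite{KR} this involves Choquet theory, the bidual of $A$, multiplicative domains, commuting covering systems, and a lemma on commuting order zero maps. We need none of these, because of two changes.

The first is that we glue in the algebra of continuous $A$-valued functions on $\partial T(A)$, where cut-off functions are just scalars. To return to $A$ it is enough to approximate the functions $\tau\mapsto\tau(a)1$ by elements of $A$. Ergodic averages of unitary conjugates of $a$ do this at each extremal trace. They do it monotonically, and hence uniformly by Dini's theorem.

The second is that we carry just one approximate copy of $M_k$ through an induction on the dimension. After a closed set $L$ of smaller dimension is removed, the boundary falls into disjoint open pieces, each with its own copy $\varphi_j$ of $M_k$. By induction there is a copy $\psi$ near $L$. As $\psi$ is chosen last, it can be taken to almost commute with all the $\varphi_j$, and so each $\varphi_j$ can be rotated into $\psi$ as one approaches $L$. No order zero maps occur in this construction.

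The closest earlier proof is Sato's. He removes closed sets of smaller dimension in the same way in \cite[Proposition 5.1]{Sato}, but his induction carries a family of commuting order zero maps, which he merges afterwards using the universal property of an iterated dimension drop algebra. The rotation comes from the flip on $M_k\otimes M_k$, as in \cite{JS} and \cite[Lemma 2.1]{Sato}. The idea of patching embeddings by rotating them into a commuting auxiliary copy is taken from Hirshberg, R{\o}rdam and Winter, \cite[Section 4]{HRW}. The statement of our approximation result, Proposition~\ref{prop:approx}, follows from Ozawa's theory of $W^*$-bundles, \cite[Theorems 3 and 11]{Oz}; our contribution there is the direct proof. Averages of unitary conjugates go back to Dixmier and are used, with separation arguments in the bidual, in \cite{KR}, \cite{Sato} and \cite{Oz}. Sections~\ref{sec:central} and~\ref{sec:SI} are condensed versions of arguments in \cite{MS} and \cite{KR}. They are included so that no result of those papers has to be quoted.

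For nuclear \Cs s, countable-dimensional boundaries have been studied by Lin, \cite{Lin}, and recent preprints obtain $\cZ$-stability from strict comparison with no condition on the traces; see \cite{OAI}, and \cite{EHSSTW} together with \cite{Thiel}. We make no use of these results.

\section{Preliminaries and overview}\label{sec:prelim}

\noindent Throughout, $A$ is a unital separable \Cs{} whose set $T(A)$ of tracial states is non-empty, and $\omega$ is a free ultrafilter on $\N$. The closed unit ball of a \Cs{} $B$ is denoted by $B_1$, the matrix units of $M_k$ by $e_{ij}$, and ``unital completely positive'' is shortened to u.c.p. The space $T(A)$ is compact and metrizable in the weak$^*$ topology. For $\tau\in T(A)$, with GNS representation $\pi_\tau$, put $N_\tau=\pi_\tau(A)''$. This is a factor when $\tau$ lies in the extreme boundary $\partial T(A)$. A II$_1$-factor $N$ is \emph{McDuff} if $N\cong N\,\overline{\otimes}\,\cR$, where $\cR$ is the hyperfinite II$_1$-factor.

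The seminorms $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$ satisfy
\begin{equation}\label{eq:2norm}
\|a^*\|_{2,\tau}=\|a\|_{2,\tau}\le\|a\|,\qquad \|bac\|_{2,\tau}\le\|b\|\,\|a\|_{2,\tau}\,\|c\|.
\end{equation}
For non-empty $E\subseteq T(A)$ put $\|a\|_{2,E}=\sup_{\tau\in E}\|a\|_{2,\tau}$, and put $\|a\|_2=\|a\|_{2,T(A)}$.

Let $A_\omega$ be the norm ultrapower of $A$, and let $F(A)=A_\omega\cap A'$. The elements of $A_\omega$ represented by sequences $(a_n)$ with $\lim_\omega\|a_n\|_{2,E}=0$ form a closed two-sided ideal $J_E$. We write $(A_\omega/J_E)\cap A'$ for the commutant of the image of $A$ in the quotient. The \emph{trace-kernel ideal} is $J_A:=J_{T(A)}$, and it equals $J_{\partial T(A)}$ by the Krein--Milman theorem.

If $a\in A_\omega$ is represented by $(a_n)$, put $\|a\|_{2,\omega}=\lim_\omega\|a_n\|_2$. A \emph{limit trace} is a tracial state on $A_\omega$ of the form $\sigma(a)=\lim_\omega\tau_n(a_n)$, with $\tau_n\in T(A)$. Limit traces vanish on $J_A$, and $\|a\|_{2,\omega}^2$ is the maximum of $\sigma(a^*a)$ over all limit traces $\sigma$.

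\begin{definition}[{\cite[Definition 2.6]{KR}}]\label{def:SI}
Suppose that $A$ is simple. Then $A$ has \emph{property (SI)} if, whenever $e,f\in F(A)$ are positive contractions such that
\begin{equation}\label{eq:ef}
e\in J_A,\qquad \sup_m\|1-f^m\|_{2,\omega}<1,
\end{equation}
the equations $s^*s=e$ and $fs=s$ have a solution $s\in F(A)$.
\end{definition}

\noindent The definition presupposes that $T(A)\ne\emptyset$, so this standing assumption costs nothing in Theorem~\ref{thm:main}. (If the seminorms were read as zero for a traceless algebra, then (SI) would fail for $e=1$ and $f=0$.)

For positive elements $a$ and $b$, write $a\precsim b$ if $r_n^*br_n\to a$ for some sequence $(r_n)$. Let $QT(A)$ be the set of normalized $2$-quasi-traces, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $\tau\in QT(A)$.

\begin{definition}[{\cite[Definition 2.1]{KR}}]\label{def:lwc}
Suppose that $A$ is simple. Then $A$ has \emph{local weak comparison} if there is $\gamma\ge1$ such that $a\precsim b$ for all positive $a,b\in A$ with
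$$\gamma\sup_{\tau\in QT(A)}d_\tau(a)<\inf_{\tau\in QT(A)}d_\tau(b).$$
\end{definition}

\noindent \emph{Strict comparison} asks that $a\precsim b$ for all positive matrices $a,b$ over $A$ with $d_\tau(a)<d_\tau(b)$ for every $\tau\in QT(A)$. It implies local weak comparison with $\gamma=1$.

The Jiang--Su algebra enters the main theorem only through the following standard criterion. It combines the presentation of dimension drop algebras in \cite[Proposition 5.1]{RW} with \cite[Proposition 2.2]{TW}; see also \cite[Proposition 2.3]{Win}.

\begin{thm}[R{\o}rdam--Winter, Toms--Winter]\label{thm:criterion}
Suppose that for every $k\ge2$ there are a completely positive contractive order zero map $\varphi\colon M_k\to F(A)$ and $s\in F(A)$ with $s^*s=1-\varphi(1)$ and $\varphi(e_{11})s=s$. Then $A\cong A\otimes\cZ$.
\end{thm}

\noindent We use three classical facts about a proper closed two-sided ideal $J$ in a unital \Cs{} $B$. Every u.c.p.\ map $M_k\to B/J$ lifts to a u.c.p.\ map into $B$, \cite{CE}. Every \sh{} $M_k\to B/J$ lifts to a completely positive contractive order zero map into $B$, because the cone over $M_k$ is projective, \cite{Lor}. Finally, $J$ has an approximate unit $(u_\lambda)$ of positive contractions which is quasi-central, i.e., $\|[u_\lambda,b]\|\to0$ for all $b\in B$, \cite{Arv}.

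From dimension theory we need the following, see \cite[Chapter 1]{Eng}. A separable metrizable space is \emph{zero-dimensional} if each finite open cover is refined by a finite partition into open sets. We allow the empty space, and the property passes to subspaces. A countable union of zero-dimensional subspaces is called \emph{countable-dimensional}. By Urysohn's decomposition theorem, a separable metrizable space of dimension $m<\infty$ is a union of $m+1$ zero-dimensional subspaces, and so it is countable-dimensional.

Section~\ref{sec:central} reduces the main theorem to finding unital \sh s $M_k\to(A_\omega/J_A)\cap A'$. These are constructed in Sections~\ref{sec:functions} and~\ref{sec:main}. Section~\ref{sec:SI} is needed only for Corollary~\ref{cor:nuclear}.

\section{The central sequence algebra and the trace-kernel ideal}\label{sec:central}

\noindent A simple form of Kirchberg's $\ep$-test, \cite[Lemma A.1]{Kir}, is enough for our purposes.

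\begin{lemma}\label{lem:select}
Let $X$ be a set and let $h_n\colon X\to[0,\infty)$, $n\in\N$, be functions. If the infimum of $\lim_\omega h_n(x_n)$ over all sequences $(x_n)$ in $X$ is zero, then it is attained.
\end{lemma}

\begin{proof}
The hypothesis gives $\lim_\omega\inf_X h_n=0$. Choose $x_n$ with $h_n(x_n)<\inf_X h_n+1/n$.
\end{proof}

\noindent The next lemma and its proof are due to Kirchberg and R{\o}rdam, \cite[Sections 3 and 4]{KR}. An earlier version is \cite[Lemma 2.1]{Sato0}.

\begin{lemma}\label{lem:onto}
The natural \sh{} $F(A)\to(A_\omega/J_A)\cap A'$ is onto.
\end{lemma}

\begin{proof}
Let $b\in A_\omega$ be a contraction, represented by $(b_n)$, with $[b,a]\in J_A$ for all $a\in A$. We must find $c\in F(A)$ with $c-b\in J_A$. Let $(u_\lambda)$ be a quasi-central approximate unit for $J_A$ in $A_\omega$. The contractions $c_\lambda=(1-u_\lambda)b$ satisfy $c_\lambda-b\in J_A$ and
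$$[c_\lambda,a]=(1-u_\lambda)[b,a]-[u_\lambda,a]b\longrightarrow0,\qquad a\in A.$$
Let $(a_j)_{j\ge1}$ be dense in $A_1$. Sequences of contractions representing the $c_\lambda$ show that Lemma~\ref{lem:select} applies to $X=A_1$ and
$$h_n(x)=\|x-b_n\|_2+\sum_{j}2^{-j}\|[x,a_j]\|.$$
The sequence that it provides represents the required element $c$.
\end{proof}

\begin{prop}[{cf.\ \cite{MS} and \cite[Proposition 5.12]{KR}}]\label{prop:Z}
Suppose that $A$ is simple and has property (SI), and that for every $k\ge2$ there is a unital \sh{} $M_k\to(A_\omega/J_A)\cap A'$. Then $A\cong A\otimes\cZ$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:onto}, the given \sh{} lifts to a completely positive contractive order zero map $\varphi\colon M_k\to F(A)$. Put $e=1-\varphi(1)\in J_A$ and $f=\varphi(e_{11})$. If $\sigma$ is a limit trace, then $\sigma$ vanishes on $J_A$, so $\sigma\circ\varphi$ is the tracial state of $M_k$ and
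$$\sigma\big((1-f^m)^2\big)=\sigma\big(\varphi(1-e_{11})\big)=1-1/k,\qquad m\ge1.$$
Thus \eqref{eq:ef} holds, and (SI) gives the element $s$ needed in Theorem~\ref{thm:criterion}.
\end{proof}

\section{Local weak comparison and property (SI)}\label{sec:SI}

\noindent Here we verify (SI) for nuclear \Cs s. The method is the excision argument of \cite[Section 2]{MS}, with the modifications made in \cite[Lemma 5.5 and Proposition 5.9]{KR}.

\begin{lemma}\label{lem:t}
Suppose that $A$ is simple, that $QT(A)=T(A)$, and that $A$ has local weak comparison. Let $e,f\in F(A)$ be positive contractions satisfying \eqref{eq:ef}, and let $b\in A$ be positive of norm one. Then there is $t\in A_\omega$ with $t^*t=e$ and $bt=ft=t$.
\end{lemma}

\begin{proof}
Represent $e$ and $f$ by sequences $(e_n)$ and $(f_n)$ of positive contractions, so that the elements $y_n=b^{1/2}f_nb^{1/2}$ represent $bf$. Fix $0<\ep<1$, and put $g(r)=(r-1+\ep)_+$ for $r\in[0,1]$.

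Since $g(b)\ne0$ and $A$ is simple, we can write $1$ as a finite sum $\sum_ix_i^*g(b)x_i$ with $x_i\in A$. Put $C=\sum_i\|x_i\|^2$ and $\rho=1-\sup_m\|1-f^m\|_{2,\omega}>0$. For every limit trace $\sigma$ and every $m$,
$$\rho\le\sigma(f^m)=\sum_i\sigma\big(x_i^*g(b)f^mx_i\big)\le C\,\sigma\big(g(b)f^m\big).$$
As $g$ is $1$-Lipschitz, the inequalities
$$g(bf)\ge g(bf)f^m\ge g(b)f^m-(1-f)f^m$$
hold in the commutative algebra $C^*(1,b,f)$. The last term tends to zero in norm as $m\to\infty$. Hence $\sigma(g(bf))\ge\rho/C$ for all limit traces $\sigma$, and so
$$\lim_\omega\inf_{\tau\in T(A)}d_\tau(g(y_n))\ge\lim_\omega\min_{\tau\in T(A)}\tau(g(y_n))\ge\rho/C.$$
On the other hand $d_\tau((e_n-\ep)_+)\le\|e_n\|_2/\ep$ for all $\tau\in T(A)$, and $\lim_\omega\|e_n\|_2=0$. Local weak comparison therefore gives $(e_n-\ep)_+\precsim g(y_n)$ for all $n$ in some set belonging to $\omega$.

For these $n$ choose $t_n\in g(y_n)^{1/2}A$ with $\|t_n^*t_n-(e_n-\ep)_+\|<\ep$. Then $t_n$ is a contraction, $\|t_n^*t_n-e_n\|\le2\ep$, and $\|t_n^*(1-y_n)t_n\|\le\ep$, because $(1-r)g(r)\le\ep g(r)$. Since $\ep$ was arbitrary, Lemma~\ref{lem:select} applies to $X=A_1$ and
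$$h_n(x)=\|x^*x-e_n\|+\|x^*(1-y_n)x\|.$$
It gives $t\in A_\omega$ with $t^*t=e$ and $t^*(1-bf)t=0$. Both $1-b$ and $1-f$ lie between $0$ and $1-bf$, so $bt=ft=t$.
\end{proof}

\noindent We recall two facts about a pure state $\lambda$ on $A$, with GNS representation $(\pi,H,\xi)$.
\begin{itemize}
\item[(a)] If $\pi(A)$ contains no non-zero compact operator, then every u.c.p.\ map $A\to M_N$ is a pointwise limit of maps $a\mapsto[\langle\pi(a)\xi_q,\xi_p\rangle]_{p,q}$ with $\xi_1,\dots,\xi_N\in H$, provided that $\pi$ is faithful. This is Voiculescu's matrix version of Glimm's lemma, \cite[Section 1.7]{BO}.
\item[(b)] For each finite set $G\subset A$ and each $\eta>0$ there is a positive $b\in A$ of norm one with $\|b(x-\lambda(x)1)b\|<\eta$ for all $x\in G$, \cite[Proposition 2.2]{AAP}.
\end{itemize}

\begin{prop}\label{prop:SI}
Suppose that $A$ is non-elementary, simple and nuclear, and has local weak comparison. Then $A$ has property (SI).
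\end{prop}

\begin{proof}
Quasi-traces on unital exact \Cs s are traces, \cite{Haa}, so Lemma~\ref{lem:t} is available. Fix a pure state $\lambda$. The hypotheses of (a) hold because $A$ is simple, unital and infinite-dimensional. Let $e,f\in F(A)$ be positive contractions satisfying \eqref{eq:ef}, let $\Omega\subset A_1$ be a finite set containing $1$, and let $0<\ep<1$.

By nuclearity there are u.c.p.\ maps $U\colon A\to M_r$ and $V\colon M_r\to A$ with $\|V(U(a))-a\|<\ep$ for $a\in\Omega$. Let $[c_{ij}]\in M_r(A)$ be the square root of the positive matrix $[V(e_{ij})]$, so that $V(e_{ij})=\sum_lc_{li}^*c_{lj}$. With $p$ and $q$ running through the pairs $(l,i)$, we get
$$V(U(a))=\sum_{p,q}\big(1_r\otimes U(a)\big)_{pq}\,c_p^*c_q.$$
Apply (a) to $1_r\otimes U$, and approximate the vectors $\xi_p$ by vectors $\pi(d_p)\xi$ with $d_p\in A$. This gives
\begin{equation}\label{eq:elementary}
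\Big\|a-\sum_{p,q}\lambda(d_p^*ad_q)\,c_p^*c_q\Big\|<\ep,\qquad a\in\Omega.
\end{equation}
Choose $\eta>0$ with $\eta\,(\sum_p\|c_p\|)^2<\ep$. Take $b$ as in (b) for the elements $d_p^*ad_q$, $a\in\Omega$, and then $t$ as in Lemma~\ref{lem:t}. Since $t=bt$ and $t^*t=e$,
\begin{equation}\label{eq:excise}
\|t^*d_p^*ad_qt-\lambda(d_p^*ad_q)e\|<\eta,\qquad a\in\Omega.
\end{equation}
Put $s=\sum_pd_ptc_p$. As $e$ and $f$ commute with $A$, we have $fs=s$, and \eqref{eq:elementary} and \eqref{eq:excise} give $\|s^*as-ae\|<2\ep$ for $a\in\Omega$. The case $a=1$ shows that $\|s\|\le2$.

Now let $(a_j)_{j\ge1}$ be dense in $A_1$, and let $(e_n)$ and $(f_n)$ represent $e$ and $f$. Since $\Omega$ and $\ep$ were arbitrary, Lemma~\ref{lem:select} applies to $X=2A_1$ and
$$h_n(x)=\|(1-f_n)x\|+\sum_j2^{-j}\|x^*a_jx-a_je_n\|.$$
We obtain $s\in A_\omega$ with $fs=s$ and $s^*as=ae$ for all $a\in A$. In particular $s^*s=e$, and
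$$[a,s]^*[a,s]=a^*ae-a^*ea-a^*ae+a^*ea=0,\qquad a\in A,$$
so $s\in F(A)$.
\end{proof}

\section{Continuous functions on the extreme boundary}\label{sec:functions}

\noindent We show that a continuous $A$-valued function on a compact set of extremal traces is close to a constant one, if the distance at $\tau$ is measured by $\|\cdot\|_{2,\tau}$.

\begin{lemma}\label{lem:ergodic}
Let $E\subseteq\partial T(A)$ be compact and let $a\in A$. There is a bounded sequence $(a_n)$ in $A$ such that $\|a_n-\tau(a)1\|_{2,\tau}\to0$ uniformly for $\tau\in E$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(u_j)$ in the unitary group of $A$, and put
$$P(x)=\sum_{j=1}^\infty2^{-j}u_jxu_j^*\quad(x\in A),\qquad a_n=2^{-n}\sum_{i=0}^{2^n-1}P^i(a).$$
Then $\|a_n\|\le\|a\|$, and $\tau(a_n)=\tau(a)$ for every trace $\tau$.

Fix $\tau\in E$. Conjugation by $u_j$ induces a unitary $U_j$ on $L^2(N_\tau,\tau)$, and $P$ induces the contraction $P_\tau=\sum_j2^{-j}U_j$. By the mean ergodic theorem, $\pi_\tau(a_n)$ converges in $L^2(N_\tau,\tau)$ to a vector $z$ with $P_\tau z=z$. The closed balls of $N_\tau$ are $\|\cdot\|_{2,\tau}$-complete, so $z\in N_\tau$. Moreover,
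$$\sum_j2^{-j}\|U_jz-z\|_{2,\tau}^2=2\|z\|_{2,\tau}^2-2\operatorname{Re}\langle P_\tau z,z\rangle=0.$$
Thus $z$ commutes with every $\pi_\tau(u_j)$, and it is central in the factor $N_\tau$. It follows that $z=\tau(a)1$.

The continuous functions $\tau\mapsto\|a_n-\tau(a)1\|_{2,\tau}$ therefore tend to zero pointwise on $E$. They decrease with $n$, because $P$ is $\|\cdot\|_{2,\tau}$-contractive and
$$a_{n+1}-\tau(a)1=\tfrac12\big(\mathrm{id}+P^{2^n}\big)\big(a_n-\tau(a)1\big).$$
By Dini's theorem the convergence is uniform.
\end{proof}

\begin{prop}\label{prop:approx}
Let $E\subseteq\partial T(A)$ be compact and non-empty, let $h\in C(E,A)$, and let $\ep>0$. There is $a\in A$ with $\|a\|\le\|h\|$ and $\|a-h(\tau)\|_{2,\tau}<\ep$ for all $\tau\in E$.
\end{prop}

\begin{proof}
By \eqref{eq:2norm}, the pairs $((a_n),h)$ such that
$$\lim_{n\to\infty}\,\sup_{\tau\in E}\|a_n-h(\tau)\|_{2,\tau}=0$$
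form a sub-\Cs{} $D$ of $\ell^\infty(A)\oplus C(E,A)$. The image of $D$ in $C(E,A)$ is a sub-\Cs. It contains the constant functions and, by Lemma~\ref{lem:ergodic}, the scalar functions $\tau\mapsto\tau(a)1$, $a\in A$. These separate the points of $E$, so the image contains $C(E)1$ by the Stone--Weierstrass theorem, and hence it is all of $C(E,A)$. Lift $h$ to an element $((a_n),h)$ of $D$ of the same norm, and take $a=a_n$ with $n$ large.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

\noindent Fix $k\ge2$. Given a linear map $\varphi\colon M_k\to A$, a compact set $\Omega\subset A_1$, and $\tau\in T(A)$, let $\delta_\tau(\varphi,\Omega)$ be the largest of the numbers
\begin{equation}\label{eq:defect}
\|\varphi(1)-1\|_{2,\tau},\quad\|\varphi(x^*y)-\varphi(x)^*\varphi(y)\|_{2,\tau},\quad\|[\varphi(x),a]\|_{2,\tau},
\end{equation}
where $x,y\in(M_k)_1$ and $a\in\Omega$. This is the maximum of $\|\cdot\|_{2,\tau}$ over a norm compact subset of $A$, so it depends continuously on $\tau$. If $\varphi'$ is another linear map, and $\|\varphi(x)-\varphi'(x)\|_{2,\tau}\le\ep$ for all $x\in(M_k)_1$, then \eqref{eq:2norm} gives
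\begin{equation}\label{eq:perturb}
\delta_\tau(\varphi,\Omega)\le\delta_\tau(\varphi',\Omega)+\big(2+\|\varphi\|+\|\varphi'\|\big)\ep.
\end{equation}

\begin{definition}\label{def:McDuff}
A compact set $E\subseteq\partial T(A)$ is a \emph{McDuff set} if, for every compact $\Omega\subset A_1$ and every $\ep>0$, there is a u.c.p.\ map $\varphi\colon M_k\to A$ with $\delta_\tau(\varphi,\Omega)<\ep$ for all $\tau\in E$.
\end{definition}

\noindent The empty set is a McDuff set. Complete positivity serves only as a normalization, as the next lemma shows.

\begin{lemma}\label{lem:equiv}
The following are equivalent for a non-empty compact set $E\subseteq\partial T(A)$.
\begin{itemize}
\item[(i)] $E$ is a McDuff set.
\item[(ii)] For some constant $R$, the condition in Definition~\ref{def:McDuff} holds with linear maps of norm at most $R$ in place of u.c.p.\ maps.
\item[(iii)] There is a unital \sh{} $M_k\to(A_\omega/J_E)\cap A'$.
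\end{itemize}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii). Take $R=1$.

(ii) $\Rightarrow$ (iii). Let $(a_j)$ be dense in $A_1$, and choose $\varphi_n$ for $\Omega=\{a_1,\dots,a_n\}$ and $\ep=1/n$. The bounded sequence $(\varphi_n)$ induces a unital linear map $\varphi\colon M_k\to(A_\omega/J_E)\cap A'$ with $\varphi(x^*y)=\varphi(x)^*\varphi(y)$. Such a map is a \sh.

(iii) $\Rightarrow$ (i). Lift the \sh{} to a u.c.p.\ map $(\varphi_n)\colon M_k\to\ell^\infty(A)$. For fixed $x,y,a$, the numbers \eqref{eq:defect} for $\varphi_n$ tend to zero along $\omega$, uniformly for $\tau\in E$. They are $2$-Lipschitz in each of $x,y,a$, so by compactness the convergence is also uniform for $x,y\in(M_k)_1$ and $a\in\Omega$.
\end{proof}

\begin{lemma}\label{lem:point}
If $\tau\in\partial T(A)$ and $N_\tau$ is a McDuff factor, then $\{\tau\}$ is a McDuff set.
\end{lemma}

\begin{proof}
Since $\cR$ is the infinite tensor power of $M_k$, we can write $N_\tau$ as the tracial tensor product of a factor and infinitely many copies of $M_k$. Let $\iota_n\colon M_k\to N_\tau$ be the $n$th copy. The finite tensor products are $\|\cdot\|_{2,\tau}$-dense, so $\|[\iota_n(x),b]\|_{2,\tau}\to0$ for all $x\in M_k$ and $b\in N_\tau$. By Kaplansky's density theorem there are $a_{ij,n}\in A_1$ with $\|\pi_\tau(a_{ij,n})-\iota_n(e_{ij})\|_{2,\tau}<1/n$. The sequences $(a_{ij,n})_n$ represent the matrix units of a unital copy of $M_k$ in $(A_\omega/J_{\{\tau\}})\cap A'$, and Lemma~\ref{lem:equiv} applies.
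\end{proof}

\noindent We next rotate one approximate copy of $M_k$ into another. Note that the path does not depend on the trace.

\begin{lemma}\label{lem:path}
Let $\varphi,\psi\colon M_k\to A$ be u.c.p.\ maps. There is a norm continuous path $(\theta_t)_{t\in[0,1]}$ of linear maps $M_k\to A$ with $\theta_0=\varphi$, $\theta_1=\psi$ and $\|\theta_t\|\le k^2$, such that for all $t$, $\tau$ and $\Omega$,
$$\delta_\tau(\theta_t,\Omega)\le3k^4\max\big\{\delta_\tau(\varphi,\Omega),\ \delta_\tau\big(\psi,\Omega\cup\varphi((M_k)_1)\big)\big\}.$$
\end{lemma}

\begin{proof}
Define a unital linear map $\mu\colon M_k\otimes M_k\to A$ by $\mu(x\otimes x')=\varphi(x)\psi(x')$. Let $(w_t)$ be a continuous path of unitaries in $M_k\otimes M_k$ from $1$ to the flip $\sum_{i,j}e_{ij}\otimes e_{ji}$, and put
$$\theta_t(x)=\mu\big(w_t(x\otimes1)w_t^*\big).$$
Then $\theta_0=\varphi$, $\theta_1=\psi$, and $\theta_t(1)=1$.

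Let $\eta$ be the maximum in the statement, and write $b\approx c$ for $\|b-c\|_{2,\tau}\le\eta$. If $X=x\otimes x'$ and $Y=y\otimes y'$, with $x,x',y,y'\in(M_k)_1$, then
\begin{align*}
\mu(X)^*\mu(Y)&=\psi(x')^*\varphi(x)^*\varphi(y)\psi(y')\approx\psi(x')^*\varphi(x^*y)\psi(y')\\
&\approx\varphi(x^*y)\psi(x')^*\psi(y')\approx\mu(X^*Y).
\end{align*}
Also $\|\mu(X)\|\le1$, and $\|[\mu(X),a]\|_{2,\tau}\le2\eta$ for $a\in\Omega$. Every contraction in $M_k\otimes M_k$ is a sum $\sum_{i,j}e_{ij}\otimes x_{ij}$ of $k^2$ tensors of this kind. Hence, for arbitrary contractions $X,Y\in M_k\otimes M_k$ and $a\in\Omega$, we have $\|\mu(X)\|\le k^2$ and
$$\|\mu(X^*Y)-\mu(X)^*\mu(Y)\|_{2,\tau}\le3k^4\eta,\qquad\|[\mu(X),a]\|_{2,\tau}\le2k^2\eta.$$
The lemma follows, because $x\mapsto w_t(x\otimes1)w_t^*$ is a \sh.
\end{proof}

\begin{prop}\label{prop:step}
Let $E\subseteq\partial T(A)$ be a compact set such that $N_\tau$ is a McDuff factor for all $\tau\in E$, and let $Z\subseteq E$ be zero-dimensional. If every compact subset of $E\setminus Z$ is a McDuff set, then so is $E$.
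\end{prop}

\begin{proof}
We may assume that $E\ne\emptyset$. Fix a compact set $\Omega\subset A_1$ and $\ep>0$. By Lemma~\ref{lem:point}, continuity and compactness, there are an open cover $U_1,\dots,U_r$ of $E$ and u.c.p.\ maps $\varphi_j\colon M_k\to A$ with
$$\delta_\tau(\varphi_j,\Omega)<\ep,\qquad\tau\in U_j.$$
Partition $Z$ into relatively open, possibly empty, sets $Z_j\subseteq U_j$. Choose a metric on $E$, with the convention $\dist(\tau,\emptyset)=\infty$, and put
$$V_j=\{\tau\in U_j:\dist(\tau,Z_j)<\dist(\tau,Z\setminus Z_j)\},\qquad L=E\setminus\bigcup_jV_j.$$
The sets $V_j$ are open and pairwise disjoint, and $Z_j\subseteq V_j$. Thus $L$ is a compact subset of $E\setminus Z$, and so it is a McDuff set. Put $\Omega'=\Omega\cup\bigcup_j\varphi_j((M_k)_1)$, and choose a u.c.p.\ map $\psi\colon M_k\to A$ such that the open set
$$W=\{\tau\in E:\delta_\tau(\psi,\Omega')<\ep\}$$
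contains $L$. Let $g\colon E\to[0,1]$ be a continuous function which is $1$ on $L$ and $0$ outside $W$. Let $(\theta^{(j)}_t)$ be the path from $\varphi_j$ to $\psi$ given by Lemma~\ref{lem:path}, and define
\begin{equation}\label{eq:glue}
\Phi_\tau=\theta^{(j)}_{g(\tau)},\qquad\tau\in V_j\cup L.
\end{equation}
The sets $V_j\cup L=E\setminus\bigcup_{i\ne j}V_i$ are closed and cover $E$. They overlap only in $L$, where \eqref{eq:glue} gives $\psi$ for every $j$. Hence $\tau\mapsto\Phi_\tau$ is well defined and norm continuous, and $\|\Phi_\tau\|\le k^2$. Moreover,
$$\delta_\tau(\Phi_\tau,\Omega)\le3k^4\ep,\qquad\tau\in E.$$
Indeed, $\Phi_\tau=\psi$ on $L$, and $\Phi_\tau=\varphi_j$ on $V_j\setminus W$, while on $V_j\cap W$ the estimate is that of Lemma~\ref{lem:path}.

Apply Proposition~\ref{prop:approx}, with tolerance $\ep/k^2$, to each of the $k^2$ functions $\tau\mapsto\Phi_\tau(e_{pq})$. Let $\varphi\colon M_k\to A$ be the linear map that sends $e_{pq}$ to the resulting element. Then $\|\varphi\|\le k^4$, and $\|\varphi(x)-\Phi_\tau(x)\|_{2,\tau}\le\ep$ for all $x\in(M_k)_1$ and $\tau\in E$. By \eqref{eq:perturb},
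$$\delta_\tau(\varphi,\Omega)\le3k^4\ep+(2+k^4+k^2)\ep<5k^4\ep,\qquad\tau\in E.$$
Since $\Omega$ and $\ep$ were arbitrary, Lemma~\ref{lem:equiv} (ii) holds with $R=k^4$.
\end{proof}

\begin{prop}\label{prop:matrices}
Let $E\subseteq\partial T(A)$ be non-empty, compact and countable-dimensional, and suppose that $N_\tau$ is a McDuff factor for all $\tau\in E$. Then there is a unital \sh{} $M_k\to(A_\omega/J_E)\cap A'$.
\end{prop}

\begin{proof}
Write $E=Z_1\cup Z_2\cup\cdots$ with each $Z_n$ zero-dimensional. If the conclusion fails, then $E_0:=E$ is not a McDuff set, by Lemma~\ref{lem:equiv}. Given a compact set $E_{n-1}\subseteq E$ which is not a McDuff set, apply Proposition~\ref{prop:step} to it with $Z=Z_n\cap E_{n-1}$. This yields a compact set $E_n\subseteq E_{n-1}\setminus Z_n$ which is not a McDuff set, and in particular is not empty. We obtain a decreasing sequence of non-empty compact sets with empty intersection, which is impossible.
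\end{proof}

\noindent When $E$ has dimension $m<\infty$, the argument stops after $m+1$ steps, and it is the induction described in the introduction. We can now prove the main theorem, whose finite-dimensional case is \cite[Theorem 7.8]{KR}.

\begin{thm}\label{thm:main}
A non-elementary, unital, separable, simple, stably finite \Cs{} $A$ satisfies $A\cong A\otimes\cZ$ under the following four conditions.
\begin{itemize}
\item[(i)] Every II$_1$-factor generated by a representation of $A$ is McDuff.
\item[(ii)] $A$ has property (SI).
\item[(iii)] $\partial T(A)$ is a closed subset of $T(A)$.
\item[(iv)] $\partial T(A)$ has finite dimension or, more generally, is countable-dimensional.
\end{itemize}
\end{thm}

\begin{proof}
For $\tau\in\partial T(A)$, the finite factor $N_\tau$ contains a copy of the simple infinite-dimensional algebra $A$. It is therefore of type II$_1$, and it is McDuff by (i). By (iii) and (iv), Proposition~\ref{prop:matrices} applies to $E=\partial T(A)$, for every $k\ge2$. Since $J_E=J_A$, the theorem follows from (ii) and Proposition~\ref{prop:Z}.
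\end{proof}

\begin{cor}\label{cor:nuclear}
Let $A$ be a non-elementary, unital, separable, simple, stably finite, nuclear \Cs. Suppose that $\partial T(A)$ is closed in $T(A)$, and that it has finite dimension or, more generally, is countable-dimensional. Then the following are equivalent.
\begin{itemize}
\item[(i)] $A\cong A\otimes\cZ$.
\item[(ii)] $A$ has local weak comparison.
\item[(iii)] $A$ has strict comparison.
\end{itemize}
\end{cor}

\begin{proof}
A unital stably finite \Cs{} has a normalized quasi-trace, \cite{BH}, so $T(A)=QT(A)\ne\emptyset$ by \cite{Haa}. The implication (i) $\Rightarrow$ (iii) is R{\o}rdam's theorem, \cite{Ror}, and (iii) $\Rightarrow$ (ii) was noted after Definition~\ref{def:lwc}.

Assume (ii). Then $A$ has property (SI) by Proposition~\ref{prop:SI}. A II$_1$-factor generated by a representation of $A$ is injective and has separable predual. By Connes' theorem, \cite{Con}, it is isomorphic to $\cR$, which is McDuff. Theorem~\ref{thm:main} now gives (i).
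\end{proof}

\end{document}
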